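\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\{0,1\}^d}

\title{A Counting Proof of the Lower Bound\\ for $2$-Hop Spanners in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krauthgamer and Petruschka [arXiv 2026], extending a result of Har-Peled, Indyk, and Sidiropoulos [SODA 2013], proved that a $2$-hop $t$-spanner of the Hamming cube $\HH$ needs $(2^d)^{1+\Omega(1/t)}$ edges, whether or not it uses Steiner vertices. Both works depend on the Fourier-analytic estimate behind a lower bound for locality-sensitive hashing. We prove the full theorem from first principles, by charging pairs of points to edges and applying one union bound. The proof gives explicit constants, and it also applies to $\ell_p$ norms and to directed spanners.
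\end{abstract}

\section{Introduction}

A $t$-spanner of a finite metric space is a weighted graph on its points whose shortest paths reproduce all distances up to a factor $t$, called the stretch~\cite{PS89}. It is a \emph{$2$-hop} spanner if paths of at most two edges already achieve this stretch. A \emph{Steiner} spanner may also use auxiliary vertices, which need not belong to any ambient space.

We are interested in how many edges such spanners require in high dimension. Har-Peled, Indyk, and Sidiropoulos~\cite{HIS13} used locality-sensitive hashing (LSH) to construct $O(t)$-spanners with roughly $n^{1+1/t^2}$ edges for any $n$ points in Euclidean space. They also showed that the cube $\HH$ forces this tradeoff on $2$-hop spanners. Krauthgamer and Petruschka~\cite{KP26} recently shortened the proof of the lower bound, stated it for the $\ell_1$ norm, and extended it to Steiner spanners.

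Both proofs take their geometric input from Motwani, Naor, and Panigrahy~\cite{MNP06}, who use Fourier analysis to show that a random walk on the cube is likely to leave a small set. In~\cite{HIS13} this isoperimetric estimate enters a double-counting argument. In~\cite{KP26} the spanner is converted into an LSH family, to which the LSH lower bound of~\cite{MNP06} is applied. We show that neither the estimate nor the hashing is needed.

\subsection{Our Results}

In Section~\ref{sec:lb} we give a self-contained proof of the main theorem of~\cite{KP26}, in the following explicit form.

\begin{theorem}
\label{thm:main}
For all $d,t\geq1$, a Steiner $2$-hop $t$-spanner of $(\HH,\|\cdot\|_1)$ must have at least $\frac18\,(2^d)^{1+1/(16t)}$ edges.
\end{theorem}

When $d\geq96t$, this is at least $(2^d)^{1+1/(32t)}$. For unrestricted $d$ and $t$, a leading constant is implicit in~\cite{KP26} as well. It is unavoidable, since a star is a $2$-hop $2d$-spanner with $2^d-1$ edges.

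The proof considers all pairs of points at one distance $2k=\Theta(d/t)$. Suppose first that there are no Steiner vertices, and charge each pair to the longer edge $\{x,z\}$ of its path $x\to z\to y$. The stretch bound forces $x$ to agree with $z$ in most coordinates, so flipping a random coordinate of $x$ usually leads away from $z$. Yet $y$ is no farther from $z$ than $x$ is, so at least half of the $2k$ flips that turn $x$ into $y$ lead towards $z$. Only a $2^{-k}$ fraction of the possible points $y$ have this property, and therefore the average degree is $\Omega(2^k)$. If $z$ is a Steiner vertex, we run the same argument with the cube point nearest to $z$ in the spanner.

\subsection{Related Work}

The ingredients of this argument have appeared in other settings. The closest precedent we know is by Kadria and Roditty~\cite{KR26}. They bound the size of $2$-hop hopsets by fixing a distance, charging each pair at that distance to its longer hop, and limiting the charge on a hop. We use the same scheme. Their instances are high-girth graphs, and they limit the charge using the local tree structure, which the cube does not have. Counting close pairs in the cube from the endpoint of larger Hamming weight is familiar from edge-isoperimetry; see Rashtchian and Raynaud~\cite{RR19}. Representing a Steiner vertex by its nearest terminal is a standard device. Our contribution is the observation that these simple ideas suffice for Theorem~\ref{thm:main}.

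For stretch $t=1$, the optimal size is known to be $(5/2+o(1))^d$. This was shown, in the language of hub labeling, by Goldberg, Razenshteyn, and Savchenko~\cite{GRS13}, and with Steiner vertices by Wang~\cite{Wan26}. Those results concern exact distances. We do not try to optimize the constant in our exponent.

\section{Preliminaries}

\paragraph{The Hamming cube.}
For $x,y\in\HH$, the distance $\|x-y\|_1$ counts the coordinates in which $x$ and $y$ differ. For $r\geq1$, each point has $\binom dr$ points at distance $r$ from it, so there are $2^{d-1}\binom dr$ unordered pairs at distance $r$.

\paragraph{Steiner spanners.}
Let $G$ be an undirected graph with nonnegative edge weights and shortest-path distance $d_G$, whose vertex set contains $\HH$. The points of $\HH$ are the \emph{terminals}, and the other vertices are arbitrary. We call $G$ a \emph{Steiner $2$-hop $t$-spanner} of $(\HH,\|\cdot\|_1)$ if every two distinct terminals $x,y$ satisfy $d_G(x,y)\geq\|x-y\|_1$ and are joined by a path that has at most two edges and length at most $t\|x-y\|_1$. This is the non-metric Steiner model of~\cite{KP26}, and it includes spanners that have no Steiner vertices.

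\section{Spanner Lower Bound}
\label{sec:lb}

The one fact we need about the cube is that if $x$ is close to $c$, then almost every way of flipping $2k$ coordinates of $x$ increases its distance from $c$.

\begin{lemma}
\label{lem:flips}
Let $x,c\in\HH$ satisfy $\|x-c\|_1\leq d/8$, and let $1\leq k\leq d/2$ be an integer. Among the $\binom d{2k}$ points $y$ at distance $2k$ from $x$, at most a $2^{-k}$ fraction satisfy $\|y-c\|_1\leq\|x-c\|_1$.
\end{lemma}

We deduce the theorem first, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be such a spanner with $m$ edges, and set $k=\lfloor d/(16t)\rfloor$. It suffices to show that $m\geq2^{d+k-2}$. For $k=0$ this holds because every terminal is incident to an edge, so assume $k\geq1$. For each vertex $z$ of $G$, fix a terminal $c(z)$ that is nearest to $z$ under $d_G$. Note that $c(z)=z$ when $z$ is a terminal.

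For each pair of terminals $\{x,y\}$ at distance $2k$, fix a path $x\to z\to y$ in $G$ of length at most $2tk\leq d/8$, where $z$ is one of the endpoints if the path is a single edge. Name the endpoints so that
\begin{equation}
\label{eq:farther}
  \|y-c(z)\|_1\leq\|x-c(z)\|_1 .
\end{equation}
Then $z\neq x$, as otherwise \eqref{eq:farther} would give $y=x$. Thus $\{x,z\}$ is an edge of $G$, and we charge the pair to the oriented edge $(x,z)$. Since $G$ does not contract distances between terminals, the triangle inequality and the choice of $c(z)$ give
\begin{equation}
\label{eq:close}
  \|x-c(z)\|_1
  \leq d_G(x,z)+d_G(z,c(z))
  \leq d_G(x,z)+d_G(z,y)
  \leq 2tk\leq d/8 .
\end{equation}

An oriented edge $(x,z)$ determines both $x$ and $c(z)$. By \eqref{eq:farther}, \eqref{eq:close}, and Lemma~\ref{lem:flips}, it is therefore charged by at most $2^{-k}\binom d{2k}$ pairs. There are $2m$ oriented edges, so
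\[
  2^{d-1}\binom d{2k}\ \leq\ 2m\cdot2^{-k}\binom d{2k},
\]
that is, $m\geq2^{d+k-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flips}]
Let $A$ be the set of coordinates in which $x$ and $c$ differ, so $|A|\leq d/8$. Draw a uniformly random sequence of $2k$ distinct coordinates and flip them in $x$. The resulting point $y$ is uniform among the points at distance $2k$ from $x$. A flip inside $A$ decreases the distance to $c$ by one, and any other flip increases it by one. Hence $\|y-c\|_1\leq\|x-c\|_1$ requires at least $k$ of the $2k$ flips to lie in $A$. Any $k$ prescribed terms of the sequence all lie in $A$ with probability $\binom{|A|}k/\binom dk\leq(|A|/d)^k\leq8^{-k}$. By a union bound,
\[
  \Pr\bigl[\|y-c\|_1\leq\|x-c\|_1\bigr]
  \leq\binom{2k}k 8^{-k}\leq 4^k\cdot8^{-k}=2^{-k}. \qedhere
\]
\end{proof}

\begin{remark}[Other norms]
For a spanner of $(\HH,\|\cdot\|_p)$ with $1\leq p<\infty$, take $k=\lfloor d/(16t^p)\rfloor$ and again charge the pairs at Hamming distance $2k$. Their paths have length at most $t(2k)^{1/p}$, so the argument for \eqref{eq:close} gives $\|x-c(z)\|_1=\|x-c(z)\|_p^p\leq2t^pk\leq d/8$. The rest is unchanged and yields $m\geq\frac18(2^d)^{1+1/(16t^p)}$. The case $p=2$ is the Euclidean bound of~\cite{HIS13,KP26}.
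\end{remark}

\begin{remark}[Directed spanners]
Suppose that $G$ is directed and meets the spanner requirements, under $\|\cdot\|_1$, for every ordered pair of distinct terminals. Take $k=\lfloor d/(16(t+1))\rfloor$, and let $c(z)$ be a terminal that minimizes the distance \emph{from} $z$. For each pair at distance $2k$, fix a directed path $x\to z\to y$ of length at most $2tk$, in either of the two directions. The derivation of \eqref{eq:close} did not use \eqref{eq:farther} or the symmetry of $d_G$, so it still gives $\|x-c(z)\|_1\leq2tk$. Both endpoints thus lie within distance $2(t+1)k\leq d/8$ of $c(z)$. Charge the pair to an endpoint farthest from $c(z)$, together with the arc of the path that joins this endpoint to $z$. There are $2m$ endpoint--arc incidences, and the same count yields $m\geq\frac18(2^d)^{1+1/(16(t+1))}$.
\end{remark}

\end{document}
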